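\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal E}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Optimal Helfgott type growth in free products and in limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite subset of a free product which is not conjugate into a
factor and does not generate an infinite cyclic or infinite dihedral group.
Button proved that $|A^3|\ge(1/7776)|A|^2$. We show that
$|A^3|\ge(1/2)|A|^2$, apart from one configuration in which $|A|=12$ and
$|A^3|=66$. Thus the best constant is $11/24$, and for large sets it is
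$1/2$. If $A$ generates a torsion free group, or if $A$ is a non commuting
subset of a limit group, then $|A^3|\ge|A|^2+|A|$, and the leading constant
is again best possible. The proofs rest on a lower bound for product sets in
an arbitrary group in terms of the first $L^2$-Betti numbers of its
subgroups. This bound also gives $|A^3|\ge\beta_1^{(2)}(G)|A|^2$ for every
finite generating set $A$ of any group $G$.
\end{abstract}

\section{Introduction}

Since Helfgott's work \cite{hlf} on $SL(2,p)$, the usual measure of growth
for a finite subset $A$ of a non abelian group has been the size of its
triple product $A^3$. (Finite subsets of groups will always be non empty.)
For a non commuting subset of a free group, Razborov \cite{raz} obtained
$|A^3|\ge|A|^2/(\log|A|)^{O(1)}$. Safin \cite{saf} removed the logarithm,
and showed more generally that $|A^m|\ge c_m|A|^{\lceil m/2\rceil}$ for some
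$c_m>0$. Button \cite{but} then treated the free product of two arbitrary
groups, where the following sets must be excluded.

\begin{defn}
A subgroup of a free product $G_1*G_2$ is {\bf elementary} if it is conjugate
into a factor, infinite cyclic or infinite dihedral. A subset is elementary
if it generates an elementary subgroup.
\end{defn}

The main theorem of \cite{but} says that $|A^3|\ge(1/7776)|A|^2$ for every
finite non elementary $A$, and the same bound is deduced there for limit
groups. Delzant and Steenbock \cite{ds} extended Safin's estimate to
hyperbolic groups and to acylindrical actions on trees, and further classes
of groups are studied in \cite{cs,ker,wy}. The exponent 2 is optimal.
However the arguments of \cite{saf,but,ds} start by discarding most of $A$ in
order to control cancellation, so their constants are very small. As far as
we know, $1/7776$ has remained the best published constant for free products.

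In this paper we find the optimal constants. We show in Theorem
\ref{main} that every finite non elementary subset of a free product
satisfies
\[|A^3|\ge\tfrac12|A|^2,\]
unless $A=\langle x\rangle\langle s\rangle\langle x\rangle$ where $x$ has
order 3 and $s$ has order 2, in which case $|A|=12$ and $|A^3|=66$. So
$1/7776$ can be replaced by $11/24$ and by nothing larger. Moreover $1/2$
cannot be increased even for large sets. The factor $1/2$ is caused by
involutions: if $\langle A\rangle$ has none then
$|A^3|\ge|A|^2-16|A|^{3/2}$, where the exponent $3/2$ is best possible. If
$\langle A\rangle$ is torsion free then
\[|A^3|\ge|A|^2+|A|\qquad\mbox{and}\qquad|A^m|\ge|A|^{\lceil m/2\rceil}
\mbox{ for all }m\ge 1.\]
These last two inequalities also hold in limit groups. In particular Safin's
theorem is true with $c_m=1$, which is optimal for every odd $m$.

We make no use of periodic words. Instead we prove an inequality, rather
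like Kneser's theorem in form, which holds in every group. For a finitely
generated group $\Lambda$ put
\[b(\Lambda)=\beta_1^{(2)}(\Lambda)-1/|\Lambda|,\]
where $\beta_1^{(2)}$ is the first $L^2$-Betti number and $1/\infty=0$. Write
$D/\Lambda$ and $\Lambda\backslash D$ for the sets of left and right cosets
of $\Lambda$ that meet a set $D$. Theorem \ref{master} states that for each
finite $D$ and each real $j\ge0$ there is a subgroup $\Lambda$ with
\[|DC|\ge\bigl(|D/\Lambda|+j\,b(\Lambda)\bigr)|C|+j
\qquad\mbox{for all finite }C.\]
The closest earlier result that we know is the theorem of Lyons, Pichot and
Vassout \cite{lpv} that the Cheeger constant of a Cayley graph is at least
$2\beta_1^{(2)}$. We use the same link between $\beta_1^{(2)}$ and free
spanning forests, or equivalently free effective resistances, which is due
to Lyons (see \cite{lp}). The new step is to choose conductances which suit
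the set $D$. This choice, and the induction which follows it, are analogous
to the use of extremisers and critical subspaces for Brascamp--Lieb
inequalities \cite{bcct}. We also borrow the method of atoms from Hamidoune
\cite{ham}.

Section 2 contains the general inequality and Section 3 applies it to free
products. Section 4 deals with limit groups and with groups of positive first
$L^2$-Betti number. In Section 5 we give the examples which show that the
constants are optimal, followed by some questions.

\section{Growth of product sets in arbitrary groups}

As our sets are finite, we may assume that the ambient group $\Gamma$ is
countable. We need the following facts from \cite[Chapter 1]{lue}. If $S$ is
a finite set then the bounded $\Gamma$-equivariant operators on
$\ell^2(\Gamma\times S)$ have a trace
$\tr P=\sum_{e\in S}\langle P{\bf 1}_{(1,e)},{\bf 1}_{(1,e)}\rangle$, with
$\tr PQ=\tr QP$. The von Neumann dimension $\dim Z$ of a closed invariant
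subspace $Z$ is the trace of the orthogonal projection onto $Z$. It is
continuous under increasing unions, and
$\dim Z=\dim\ker\phi+\dim\overline{\phi(Z)}$ for every bounded equivariant
map $\phi$ defined on $Z$.

A {\bf pattern} in a $\Gamma$-set $X$ is a finite graph $(Y,S)$, with no
loops but possibly with multiple edges, together with a map from its vertex
set $Y$ to $X$ which need not be injective. We write $e^-,e^+$ for the ends of
an edge $e\in S$, and $gy$ for the translate by $g\in\Gamma$ of the image of
$y\in Y$. For $A\subseteq\Gamma$ let $AS$ be the graph on $X$ with an edge
$(g,e)$ from $ge^-$ to $ge^+$ for each $g\in A$ and $e\in S$. The {\bf rank}
$\rho$ of a finite set of edges is the size of a maximal forest in it.

The gradient of a function $f:X\rightarrow\C$ is
$df(g,e)=f(ge^+)-f(ge^-)$. Let $Z(S)$ be the space of all gradients which lie
in $\ell^2(\Gamma\times S)$, with no summability required of $f$ itself. It
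is invariant, and it is closed because gradients are characterised by summing
to zero round cycles. We put
\[r(S)=\dim Z(S).\]
Suppose that $X=\Gamma$ and that the edges of $S$ join 1 to the members of a
finite generating family for a subgroup $\Lambda$. Then $\Gamma S$ consists
of copies of the Cayley graph of $\Lambda$, and
\begin{equation}\label{cay}
r(S)=1+b(\Lambda).
\end{equation}
This is the standard description of the first $L^2$-Betti number: the closure
of the gradients of $\ell^2$ functions has dimension $1-1/|\Lambda|$ and its
complement in $Z(S)$ has dimension $\beta_1^{(2)}(\Lambda)$ (see \cite{pt} or
\cite[Chapter 10]{lp}). We have $b(\Lambda)\ge-1/|\Lambda|$, with equality if
$\Lambda$ is finite or virtually cyclic. Also
\begin{equation}\label{add}
b(\Lambda_1*\Lambda_2)=1+b(\Lambda_1)+b(\Lambda_2),
\end{equation}
since each simple cycle in the obvious Cayley graph uses only one factor.

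\begin{lem}\label{rank}
Let $(Y,S)$ be a pattern in $X$.\\
(i) If $A\subseteq\Gamma$ is finite then $|A|\,r(S)\le\rho(AS)$.\\
(ii) Let $X=\Gamma/E$ with $E$ finitely generated, and let each $e\in S$ join
$g_eE$ to $g_ez_eE$. If $\Lambda$ is generated by $E$ and the $z_e$ then
$r(S)\ge b(\Lambda)-b(E)$.
\end{lem}
\begin{proof}
(i) Compress the projection onto $Z(S)$ to the coordinates $A\times S$. We
get a positive contraction whose ordinary trace is $|A|\,r(S)$. Its image
consists of gradients on $AS$, and these form a vector space of dimension
$\rho(AS)$.

(ii) The relabelling $(g,e)\mapsto(gg_e,e)$ lets us assume that each $g_e=1$.
Take the pattern in $\Gamma$ which joins 1 to the $z_e$ and to the generators
of $E$. By (\ref{cay}) its space of gradients has dimension $1+b(\Lambda)$.
Restriction to the edges coming from $E$ has kernel $Z(S)$, and its image
lies in a space of dimension $1+b(E)$.
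\end{proof}

A subset $S'\subseteq S$ is a pattern in its own right, with dimension
$r(S')$. It also has a relative dimension
\[r_S(S')=r(S)-\dim\{\xi\in Z(S):\xi=0\mbox{ on }\Gamma\times S'\},\]
which may be smaller, and we work with this first.

Given weights $w_e>0$ for $e\in S$, define the energies of functions $\phi$
on $Y$ and $f$ on $X$ by
\[\E_Y(\phi)=\sum_{e}w_e|\phi(e^+)-\phi(e^-)|^2,\qquad
\E_X(f)=\sum_{g,e}w_e|df(g,e)|^2.\]
An edge $e$ then has two effective resistances,
\[R_Y(e)=\sup_{\E_Y(\phi)\le1}|\phi(e^+)-\phi(e^-)|^2,\qquad
R_X(e)=\sup_{\E_X(f)\le1}|df(g,e)|^2,\]
the second being independent of $g$. Both are continuous in $w$, because
changing each weight by a factor of at most $\lambda$ changes them by a
factor of at most $\lambda$. Note that $w_eR_X(e)$ is the diagonal entry at
$(1,e)$ of the projection onto $\sqrt w\,Z(S)$. In the same way $w_eR_Y(e)$ is
a diagonal entry of the projection of $\C^S$ onto the weighted gradients.
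Hence, as in Lemma \ref{rank}(i),
\begin{equation}\label{fos}
\sum_{e\in S'}w_eR_Y(e)\le\rho(S'),\quad\mbox{with equality when }S'=S.
\end{equation}
The equality, which holds for any finite weighted graph, is Foster's theorem.

\begin{lem}\label{wts}
Suppose that $j\ge 0$ and $\rho(S')\le j\,r_S(S')$ for all $S'\subseteq S$.
Then for each $j'>j$ there are weights with $R_Y(e)\le j'R_X(e)$ for all
$e\in S$.
\end{lem}
\begin{proof}
Choose $0<\epsilon<1$ with $j'(1-\epsilon)^2>j$. Apply the spectral theorem
to $\pi^*\pi$, where $\pi$ is the restriction map from $Z(S)$ to
$\ell^2(\Gamma\times S')$. This gives $0<\sigma<1$ such that for each
$S'\subseteq S$ there is a closed invariant subspace $Z'$ of $Z(S)$ with
\[\dim Z'\ge(1-\epsilon)r_S(S')\quad\mbox{and}\quad
\|\pi\xi\|^2\ge\sigma\|\xi\|^2\mbox{ for all }\xi\in Z'.\]
Put $\lambda=1/(\epsilon\sigma)$ and $M=\lambda^{|S|}$. Consider the
continuous map from $[1,M]^S$ to itself which replaces each $w_e$ by the
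point of $[1,M]$ nearest to $w_e+R_Y(e)-j'R_X(e)$. By Brouwer's theorem it has
a fixed point $w$. At this point $R_Y(e)\le j'R_X(e)$ whenever $w_e<M$, and
$R_Y(e)\ge j'R_X(e)$ whenever $w_e>1$. So it is enough to show that no weight
equals $M$.

If one does, list the weights in decreasing order and append a 1. Some two
consecutive terms have ratio at least $\lambda$. Thus there is a non empty
$S'\subseteq S$ whose weights all exceed 1 and are at least $\lambda$ times
every other weight. Take the corresponding $Z'$. Let $P$ be the projection
onto $\sqrt w\,Z'$, and $Q$ the projection onto the coordinates outside
$\Gamma\times S'$. Every $\eta\in\sqrt w\,Z'$ has
$\|Q\eta\|^2\le\|\eta\|^2/(\lambda\sigma)=\epsilon\|\eta\|^2$, so
$\tr QPQ=\tr PQP\le\epsilon\tr P$. Therefore
\[\sum_{e\in S'}w_eR_X(e)\ge\tr P-\tr QPQ\ge(1-\epsilon)^2r_S(S').\]
As the weights on $S'$ exceed 1, we obtain from (\ref{fos}) that
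\[j'(1-\epsilon)^2r_S(S')\le\sum_{e\in S'}w_eR_Y(e)\le\rho(S')\le j\,r_S(S').\]
But $\rho(S')\ge1$ forces $r_S(S')>0$, so this contradicts the choice of
$\epsilon$.
\end{proof}

Call a pattern {\bf full} if any two distinct vertices in the same component
are adjacent. For a finite set $W\subseteq X$ let $c_S(W)$ be the number of
components of $\Gamma S$ which meet $W$, and put
\[N_S(W)=\sum_{g\in\Gamma}\ \sum_{Y'}\bigl(|\{y\in Y':gy\in W\}|-1\bigr)^+,\]
where $Y'$ runs over the components of $(Y,S)$ and $a^+=\max(a,0)$.

\begin{lem}\label{count}
Suppose that $(Y,S)$ is full, $j\ge0$ and $\rho(S')\le j\,r_S(S')$ for all
$S'\subseteq S$. Then $N_S(W)\le j(|W|-c_S(W))$ for all finite
$W\subseteq X$.
\end{lem}
\begin{proof}
Take $j'>j$ and the weights from Lemma \ref{wts}. For $g\in\Gamma$ let
$Y_g=\{y\in Y:gy\in W\}$. Minimise $\E_Y(\phi)$ over the values of $\phi$
outside $Y_g$, one vertex at a time, using the star--mesh identity
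\[\min_z\sum_iw_i|z-z_i|^2=\sum_{i<k}\frac{w_iw_k}{\sum_lw_l}|z_i-z_k|^2.\]
The result is the energy of a weighted graph $G_g$ on $Y_g$. The components
of $G_g$ are the non empty sets $Y'\cap Y_g$, so
$N_S(W)=\sum_g\rho(G_g)$. By fullness each edge of $G_g$ has the same ends as
some $e\in S$, and by construction its resistance in $G_g$ is $R_Y(e)$.

Now take a finite $F\subseteq\Gamma$. Map each $G_g$ with $g\in F$ into $W$
by $y\mapsto gy$, keeping all edges with their weights, to form a weighted
graph $G$ on $W$. For every $f:X\rightarrow\C$ the energy of $f|_W$ in $G$ is
at most $\E_X(f)$. Hence the image of the edge just considered has resistance
at least $R_X(e)\ge R_Y(e)/j'$ in $G$. Foster's theorem, applied to each
$G_g$ and to $G$, gives
\[\sum_{g\in F}\rho(G_g)\le j'\rho(G)\le j'(|W|-c_S(W)).\]
Let $F$ exhaust $\Gamma$ and then let $j'$ tend to $j$.
\end{proof}

We next replace the relative dimension by the one that Lemma \ref{rank}
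estimates.

\begin{prop}\label{intr}
Suppose that $(Y,S)$ is full, $j\ge0$ and $\rho(S')\le j\,r(S')$ for all
$S'\subseteq S$. Then $N_S(W)\le j(|W|-c_S(W))$ for all finite
$W\subseteq X$.
\end{prop}
\begin{proof}
We use induction on $|S|$. Choose $S_0\subseteq S$ to maximise
$\rho(S_0)-j\,r_S(S_0)$. If the maximum is not positive then Lemma
\ref{count} applies, so suppose that it is positive. Adding to $S_0$ an edge
whose ends are already connected in $S_0$ changes neither $\rho(S_0)$ nor
$r_S(S_0)$, so we add all such edges. Then $(Y,S_0)$ is full, and $S_0\ne S$
because $r_S(S)=r(S)$. By induction
\[N_{S_0}(W)\le j(|W|-c_{S_0}(W)).\]
Let $\overline X$ be the $\Gamma$-set of components of $\Gamma S_0$ and let
$\overline W$ be the image of $W$ in it. Contracting $S_0$ gives a full
pattern in $\overline X$ with edge set $\overline S=S-S_0$, and
$Z(\overline S)$ is the subspace of $Z(S)$ vanishing on $\Gamma\times S_0$.
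In this pattern a set $S'\subseteq\overline S$ has rank
$\rho(S_0\cup S')-\rho(S_0)$ and relative dimension
$r_S(S_0\cup S')-r_S(S_0)$. By the choice of $S_0$ we can therefore apply
Lemma \ref{count} to it, obtaining
\[N_{\overline S}(\overline W)\le j(c_{S_0}(W)-c_S(W)).\]
Finally $N_S(W)\le N_{S_0}(W)+N_{\overline S}(\overline W)$, because for
integers $m_k\ge0$ we have
$(\sum m_k-1)^+=\sum(m_k-1)^++(|\{k:m_k>0\}|-1)^+$.
\end{proof}

\begin{co}\label{coset}
Let $D\subseteq\Gamma$ be finite, let $E$ be a finitely generated subgroup
and let $j\ge0$. Suppose that
\[|D/E|-|D/\Lambda|\le j\bigl(b(\Lambda)-b(E)\bigr)\]
whenever $\Lambda$ is generated by $E$ and a subset of $D^{-1}D$. If $C$ is
finite and $C_1,C_2,\ldots$ are its non empty intersections with the right
cosets of $E$ then
\[|DC|-j\ge\sum_k\bigl(|DC_k|-j\bigr).\]
\end{co}
\begin{proof}
Let $X=\Gamma/E$, let $S$ be the complete graph on $Y=D/E$ and let
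$W=C^{-1}/E$. For $S'\subseteq S$ form $\Lambda$ as in Lemma \ref{rank}(ii),
with each $z_e\in D^{-1}D$. The ends of an edge of $S'$ lie in the same left
coset of $\Lambda$, so $\rho(S')\le|D/E|-|D/\Lambda|\le j\,r(S')$. Thus
$N_S(W)\le j(|W|-1)$ by Proposition \ref{intr}.

If $g=dc$ with $d\in D$ and $c\in C$ then $g^{-1}dE=c^{-1}E$. So $g$ lies in
at most $|g^{-1}Y\cap W|$ of the sets $DC_k$, whence
$\sum_k|DC_k|-|DC|\le N_S(W)$. The result follows as there are $|W|$ values
of $k$.
\end{proof}

\begin{thm}\label{master}
Let $D$ be a finite subset of any group and let $j\ge0$. Then there is a
subgroup $\Lambda$, generated by a subset of $D^{-1}D$, such that all finite
sets $C$ satisfy
\[|DC|\ge\bigl(|D/\Lambda|+j\,b(\Lambda)\bigr)|C|+j.\]
\end{thm}
\begin{proof}
Let $\psi(j)$ be the minimum of $|D/\Lambda|+j\,b(\Lambda)$ over the finitely
many subgroups generated by subsets of $D^{-1}D$. We must show that
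$|DC|\ge\psi(j)|C|+j$.

Suppose first that a finite group $E$ attains the minimum. Then Corollary
\ref{coset} applies, so it is enough to show that
$\theta(U)=|DU|-\psi(j)|U|$ is at least $j$ for all non empty $U\subseteq E$.
The function $\theta$ is invariant under right translation and satisfies
$\theta(U\cup V)+\theta(U\cap V)\le\theta(U)+\theta(V)$. Among the non empty
sets minimising $\theta$, take $U$ of least size with $1\in U$. If $g\in U$
then $U\cap Ug$ is non empty, so it also minimises $\theta$, and hence
$Ug=U$. Thus $U$ is a subgroup. The subgroup
$U'=\langle U\cap D^{-1}D\rangle$ has $|D/U'|=|D/U|$, so
$\psi(j)\le|D/U|-j/|U'|\le|D/U|-j/|U|$. Multiplying by $|U|$ gives
$\theta(U)\ge j$.

In general, the trivial group attains the minimum for all large values of the
parameter. So there is a least $j_1\ge j$ at which a finite group attains it.
Between $j$ and $j_1$ the slopes of the piecewise linear function $\psi$ are
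values of $b$ on infinite groups, so they are non negative. Hence
$\psi(j_1)\ge\psi(j)$, and the inequality for $j_1$ implies that for $j$.
\end{proof}

\begin{co}\label{triple}
Let $A,B,C$ be finite subsets of any group.\\
(i) If $b(\Lambda)\ge\beta$ for every finitely generated subgroup $\Lambda$
containing $B^{-1}B$ then $|ABC|\ge\beta|A||C|+|A|+|C|$.\\
(ii) We always have $|A^2C|\ge b(\langle A\rangle)|A||C|+|A|$.
\end{co}
\begin{proof}
Take $\Lambda$ from Theorem \ref{master} with $D=AB$ and $j=|A|$, and put
$\Lambda'=\langle\Lambda,B^{-1}B\rangle$. Let $S$ be the complete graph on
$B/\Lambda$. Each edge of $AS$ joins two points of $AB/\Lambda$ which lie in
the same left coset of $\Lambda'$, so
$\rho(AS)\le|AB/\Lambda|-|AB/\Lambda'|$. By Lemma \ref{rank},
\[|AB/\Lambda|+|A|\,b(\Lambda)\ge|AB/\Lambda'|+|A|\,b(\Lambda'),\]
and (i) follows.

For (ii) take $B=A$ and $g\in A$, so that $A\subseteq g\Lambda'$ and
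$\langle\Lambda',g\rangle=\langle A\rangle$. Now let $S$ be a single edge
from $\Lambda'$ to $g\Lambda'$. Every edge of $AS$ joins $g\Lambda'$ to a
point of $A^2/\Lambda'$, so $\rho(AS)\le|A^2/\Lambda'|$. By Lemma \ref{rank}
again, the right hand side above is at least $|A|\,b(\langle A\rangle)$.
\end{proof}

\section{Optimal growth in free products}

By the Kurosh subgroup theorem, a finitely generated non elementary subgroup
$\Lambda$ of a free product splits as $\Lambda_1*\Lambda_2$, where the
factors are non trivial and not both of order 2. So (\ref{add}) gives
\begin{equation}\label{gap}
b(\Lambda)\ge1/6,\quad\mbox{and }b(\Lambda)\ge1\mbox{ if }\Lambda
\mbox{ is torsion free.}
\end{equation}
This already settles the torsion free case.

\begin{thm}\label{tf}
If $A$ is a finite non elementary subset of a free product and
$\langle A\rangle$ is torsion free then $|A^3|\ge|A|^2+|A|$, and
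$|A^m|\ge|A|^{\lceil m/2\rceil}$ for all $m\ge1$.
\end{thm}
\begin{proof}
Corollary \ref{triple}(ii) and (\ref{gap}) give
$|A^{m+2}|\ge|A||A^m|+|A|$.
\end{proof}

When there is torsion the same argument gives the constant $1/6$, and more
work is needed to reach $1/2$. For the rest of this section $A$ is a non
elementary set of size $n$, so $n\ge2$. On replacing the ambient group by
$\langle A\rangle$ we may assume that $\Gamma=G_1*G_2$ with both factors non
trivial and finitely generated.

The group $\Gamma$ acts on its Bass--Serre tree, freely on the edges (see
\cite{ser}). We call the stabiliser of a vertex a {\bf vertex group}. We call
the stabiliser of a line, when it is infinite, a {\bf line group}; it is then
infinite cyclic or infinite dihedral. An elementary subgroup either lies in a
vertex group or is an infinite subgroup of a line group. Two distinct vertex
groups intersect trivially and generate their free product. The stabilisers
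of two distinct lines share no element of infinite order, so their
intersection has order at most 2.

Given a vertex or line group $E$, put $\kappa=2$ if $E$ is a dihedral line
group and $\kappa=1$ otherwise. Then $|E\cap gEg^{-1}|\le\kappa$ for
$g\notin E$, which means that
\begin{equation}\label{cell}
|gE\cap Eg'|\le\kappa\quad\mbox{for all }g\notin E\mbox{ and all }g'.
\end{equation}
When $E$ is understood we write
\[t=|A/E|,\qquad t'=|E\backslash A|,\qquad t''=|E\backslash A^2|,\]
and we let $A_1,\ldots,A_t$ be the non empty intersections of $A$ with the
left cosets of $E$. If $C_k$ lies in one right coset of $E$ then the sets
$A_iC_k$ are disjoint, so $|AC_k|=\sum_i|A_iC_k|$.

There are three cases, according to whether $A$ is covered by few cosets of
a line group, of a vertex group, or of neither. We take the last one first.

\begin{lem}\label{generic}
If $|A/K|>n/3$ for all vertex groups $K$ and $|A/E|>(n+6)/8$ for all line
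groups $E$ then $|A^3|\ge n^2/2$.
\end{lem}
\begin{proof}
Put $j=2(n-2)/3$ and $\mu=(n+7)/9$. For a finitely generated subgroup
$\Lambda$, the quantity $|A/\Lambda|+j\,b(\Lambda)$ is at least
\[\begin{array}{ll}
(n-j)/2=(n+4)/6&\mbox{if }|\Lambda|\le2,\\
(n+1)/3-j/3=\mu&\mbox{if }\Lambda\mbox{ is any other subgroup of a vertex
group},\\
(n+7)/8&\mbox{if }\Lambda\mbox{ is an infinite subgroup of a line group},\\
1+j/6=\mu&\mbox{if }\Lambda\mbox{ is non elementary}.
\end{array}\]
All of these are at least $\mu$, so $|AC|\ge\mu|C|+j$ for every $C$ by
Theorem \ref{master}. Therefore
\[|A^3|\ge\mu(\mu n+j)+j=\frac{n^2}2+\frac{(n-2)(2n^2-37n+192)}{162},\]
and the quadratic factor has no real roots.
\end{proof}

\begin{lem}\label{line}
If $E$ is a line group with $u=n-8t+6\ge0$ then
\[|A^3|\ge t^2n+u(n/\kappa+1)+6(t^2-1)\ge n^2/2.\]
\end{lem}
\begin{proof}
Finite subsets $U,V$ of $E$ satisfy $|UV|\ge|U|+|V|-2$; for $|U|\ge2$ this is
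Theorem \ref{master} in the group $E$ with $j=|U|-2$. So if $C_k$ lies in a
right coset of $E$ then $|AC_k|\ge n+t|C_k|-2t$.

A subgroup properly containing $E$ is non elementary, and $b(E)=0$. Hence by
(\ref{gap}) Corollary \ref{coset} applies to $D=A$ with $j=6(t-1)$. It gives
$|AC|\ge t|C|+u|E\backslash C|+j$. Taking $C=A^2$ and then $C=A$, we get
\[|A^3|\ge t^2n+u(tt'+t'')+6(t^2-1).\]
Let $p=|A\cap E|$. If $p=0$ then $tt'\ge n/\kappa$ by (\ref{cell}), and
$t''\ge1$. If $p>0$ then (\ref{cell}) gives $tt'-1\ge(n-p)/\kappa$. It also
gives $t''\ge p/\kappa$, since $A^2$ contains $g(A\cap E)$ for some
$g\notin E$. Either way $tt'+t''\ge n/\kappa+1$, which proves the first
inequality. For $\kappa=2$ the middle expression in the statement equals
$n^2/2+n(t-2)^2+2t(3t-4)$, and this is at least $n^2/2$ for all integers
$t\ge1$ and $n\ge2$.
\end{proof}

Now let $E=K$ be the stabiliser of a vertex $v$. If a finitely generated
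subgroup $\Lambda$ properly contains $K$ then $K$ is a free factor of
$\Lambda$, so $b(\Lambda)-b(K)\ge1/2$ by (\ref{add}). Thus Corollary
\ref{coset} applies to $D=A$ with $j=2(t-1)$. Put
\[u=n-j,\qquad\mu=tu/n,\]
and suppose that $u\ge0$. As $|AC_k|\ge\max(n,t|C_k|)$, we have both
$|AC_k|-j\ge u$ and $|AC_k|-j\ge(1-j/n)|AC_k|\ge\mu|C_k|$. Hence for all
finite $C$
\begin{equation}\label{vert}
|AC|\ge u|K\backslash C|+j\qquad\mbox{and}\qquad|AC|\ge\mu|C|+j.
\end{equation}
In particular
\begin{equation}\label{F}
|A^3|\ge F,\quad\mbox{where }F=\mu(ut'+j)+j.
\end{equation}
We also need a simple count in the tree.

\begin{lem}\label{tree}
If $v,w$ are distinct vertices and $D\subseteq\Gamma$ is finite then at least
$|D|-2(|Dv|-1)$ points of $Dw$ lie outside $Dv$.
\end{lem}
\begin{proof}
The geodesics from $dv$ to $dw$, for $d\in D$, begin with $|D|$ different
oriented edges. In the subtree spanned by $Dv$ every vertex outside $Dv$ has
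degree at least 2, so the degrees of the vertices in $Dv$ sum to at most
$2(|Dv|-1)$. Thus all but at most this number of our geodesics leave the
subtree at once, and those that do so end at different points outside it.
\end{proof}

\begin{prop}\label{most}
Let $K$ be a vertex group with $t\le t'$ and $3t\le n$. Then
$|A^3|\ge n^2/2$, except possibly when $t'=t$ and $(n,t)$ is one of
\begin{equation}\label{seven}
(9,3),\ (12,4),\ (13,4),\ (14,4),\ (15,4),\ (16,4),\ (15,5).
\end{equation}
\end{prop}
\begin{proof}
First suppose that $n>tt'$. By (\ref{cell}) the set $A$ meets $K$. As it is
not contained in $K$, we have $t\ge2$, and $A^{-1}v$ contains $v$ and some
other vertex $w$. By Lemma \ref{tree},
\[t''=|A^{-1}A^{-1}v|\ge|A^{-1}\{v,w\}|\ge n-t'+2,\]
so (\ref{vert}) gives $|A^3|\ge u(n-n/t+2)+j$. For $t=2,3,4$ this exceeds
$n^2/2$ by $n-2$, $(n^2-4n-24)/6$ and $(n-12)(n+2)/4$ respectively, and these
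are positive as $n>t^2$. For $t\ge5$ we have
$u/n>1-2(t-1)/t^2\ge17/25$, and $(17/25)(4/5)>1/2$.

Now suppose that $3t\le n\le tt'$, so $t'\ge3$. If $t=1$ then $F=nt'\ge n^2$,
so fix $t'\ge t\ge2$ and regard $n$ as a real variable. With $y=j/n$ we have
\[jF/n^2=tt'y-(2tt'-t-1)y^2+t(t'-1)y^3.\]
Here $y\le2/3$, and in this range the second derivative is at most $2-2t<0$.
So the values of $n$ in $[3t,tt']$ with $F\ge n^2/2$ form an interval. We
claim that it contains both end points if $t'>t$ or $t\ge6$.

At $n=3t$ we have
\[6F-3n^2=2(t+2)^2t'+4(t+5)(t-1)-27t^2,\]
which increases with $t'$. Its values at $(t,t')=(2,3),(3,4),(4,5),(5,6)$ are
$16,21,36,73$. For $t'=t\ge6$ it is $2t^3-15t^2+24t-20\ge16$.

At $n=tt'$ we have $F=u^2+(\mu+1)j$. If $tt'\ge7(t-1)$ then $u\ge5n/7$, which
is enough. This leaves $(t,t')=(2,3),(3,4),(4,5)$, where $F$ is
$62/3,\,76,\,218.8$ and $n^2/2$ is $18,\,72,\,200$. The claim is proved.

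Thus we may assume that $t'=t\in\{3,4,5\}$. When $t=5$ we have $F=128$ at
$n=16$ and $F=324.2$ at $n=25$, which disposes of $16\le n\le25$. The
remaining pairs are those in (\ref{seven}).
\end{proof}

\begin{lem}\label{small}
Let $K$ be a vertex group with $t'=t$ and with $(n,t)$ in the list
(\ref{seven}). If $|A^3|<n^2/2$ then $A=H\langle s\rangle H$ for a subgroup
$H$ of order 3 and an element $s$ of order 2.
\end{lem}
\begin{proof}
If $|A^2|\ge ut+j+3$ then $|A^3|\ge\mu(ut+j+3)+j$ by (\ref{vert}). In the
seven cases this makes $|A^3|$ at least $41,72,86,100,114,129,116$
respectively, and each of these is at least $n^2/2$. Hence
\begin{equation}\label{sq}
|A^2|\le ut+j+2.
\end{equation}
Let $A'_1,\ldots,A'_t$ be the non empty intersections of $A$ with the right
cosets of $K$, and put $\Delta=\sum_{i,k}|A_iA'_k|-tn$. Corollary \ref{coset}
says that $|A^2|\ge ut+j+\Delta$, so $\Delta\le2$.

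As $\sum_k|A_iA'_k|\ge\max(n,t|A_i|)$, we have
$\Delta\ge\sum_i(t|A_i|-n)^+$. The $t$ integers $t|A_i|-n$ have sum zero and
are congruent to each other modulo $t\ge3$. If $t$ does not divide $n$ then
$t=4$ and none of them is zero, so $\Delta\le2$ forces them to be
$1,1,-1,-1$, which is impossible. So they are multiples of $t$, and therefore
all zero. Thus each $A_i$ has size $h=n/t$, and by symmetry so does each
$A'_k$.

It follows that $|A_iA'_k|=h$ for all but at most two pairs $(i,k)$. For such
a pair $A_i^{-1}A_i$ stabilises $A'_k$ on the left, so $A_i$ is a left coset
and $A'_k$ a right coset of the same subgroup of $K$. The complete bipartite
graph with $t$ vertices on each side stays connected when two edges are
removed, so one subgroup $H$ of order $h$ serves for all $i$ and $k$.
Therefore $A=HAH$. Each double coset $HgH$ with $g\notin K$ has size $h^2$,
and $|A\cap K|$ is 0 or $h$. This excludes $(n,t)=(15,5)$ and leaves two
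possibilities.

The first is that $A=HgH$ with $g\notin K$ and $h=t\in\{3,4\}$. A subgroup
generated by $K$ and a subset of $A^{-1}A$ now has the form
$\Lambda=K*g^{-1}H'g$ with $H'\le H$, and
\[|A/K|-|A/\Lambda|=h(1-1/|H'|)=h\bigl(b(\Lambda)-b(K)\bigr).\]
So Corollary \ref{coset}, and with it (\ref{F}), holds with $j=h$,
$u=h^2-h$ and $\mu=h-1$. This gives $|A^3|\ge45$ for $n=9$ and $|A^3|\ge160$
for $n=16$, contrary to our assumption.

The second is that $h=3$ and $A=aH\cup HgH$ with $a\in K$ and $g\notin K$. By
(\ref{sq}) we have $|A^2|\le32$, so $A^2$ contains at most three double
cosets of $H$ outside $K$. Define the length of an element to be the distance
by which it moves $v$. This is constant on double cosets. Let $\ell>0$ be the
length of $g$, which is also the length of the elements $ag$ and $ga$ of
$A^2$.

The geodesics from $v$ to $zgv$, for $z\in H$, start along different edges,
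and at most one of these edges points towards $g^{-1}v$. So at least two of
the three elements $gzg$ have length $2\ell$. Those that do lie in different
double cosets: if $z_1gzgv=gz'gv$ with $z_1\in H$ then $z_1$ fixes the
midpoint $gv$ of the geodesic from $v$, so $z_1=1$ and $z=z'$. As only three
double cosets are available, we conclude that $HagH=HgaH$ and that
$gzg\in K\cup HagH$ for some $z\in H$.

Since $K\cap gKg^{-1}$ is trivial, $HagH=HgaH$ implies that $a\in H$. Put
$s=gz$, so that $A=H\cup HsH$ and $s^2\in K\cup HsH$. The vertex $s^2v$ is at
distance $\ell$ from $sv$, whereas each point of $Hsv$ is at distance 0 or
$2\ell$ from $sv$. Hence $s^2\in K$, so $s^2\in K\cap sKs^{-1}$ and $s^2=1$.
\end{proof}

Putting the three cases together gives our main result.

\begin{thm}\label{main}
Let $A$ be a finite subset of a free product which is not conjugate into a
factor and does not generate an infinite cyclic or infinite dihedral group.
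Then $|A^3|\ge(1/2)|A|^2$, unless
$A=\langle x\rangle\langle s\rangle\langle x\rangle$ with $x$ of order 3 and
$s$ of order 2, in which case $|A|=12$ and $|A^3|=66$. In particular we
always have $|A^3|\ge(11/24)|A|^2$.
\end{thm}
\begin{proof}
If neither Lemma \ref{generic} nor Lemma \ref{line} applies then some vertex
group has $3t\le n$. Replacing $A$ by $A^{-1}$ swaps $t$ and $t'$ and does not
affect the statement, so we may assume that $t\le t'$. Now use Proposition
\ref{most} and Lemma \ref{small}.

In the exceptional case $x$ and $s$ lie in different vertex groups, so they
generate $\langle x\rangle*\langle s\rangle$. Then $A^m$ consists of the
elements whose normal form contains $s$ at most $m$ times. Hence $|A|=3+9$
and $|A^3|=3+9+18+36$.
\end{proof}

For large sets it is only involutions that keep the constant below 1.

\begin{thm}\label{odd}
If $A$ is a finite non elementary subset of a free product and
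$\langle A\rangle$ has no element of order 2 then
$|A^3|\ge|A|^2-16|A|^{3/2}$.
\end{thm}
\begin{proof}
We may assume that $\Gamma=\langle A\rangle$, that $n>256$ and that
$|A^3|<n^2$. Take $\Lambda$ from Theorem \ref{master} with $D=A$ and $j=n/2$,
and put $\psi=|A/\Lambda|+j\,b(\Lambda)$. As $n/|\Lambda|\le|A/\Lambda|$, we
have $\psi\ge|A/\Lambda|/2$. Also $|A^3|\ge\psi^2n$, so
$\psi<\sqrt n<n/12$ and $\Lambda$ is elementary by (\ref{gap}). Thus some
vertex or line group $E$ has $|A/E|<2\sqrt n$. If $E$ is a line group then
$\kappa=1$ and Lemma \ref{line} gives the result.

The same reasoning applies to $A^{-1}$, so we may assume that there are
vertices $v,v'$ with $|Av|<2\sqrt n$ and $|A^{-1}v'|<2\sqrt n$. Let $K$ be
the stabiliser of $v$. If $A^{-1}v$ were a single vertex then $A=Pg$ with
$P\subseteq K$ and $g\notin K$, giving $|A^3|\ge|PgP|=n^2$. So $A^{-1}v$
contains some $w\ne v'$. Lemma \ref{tree} applied to $v'$ and $w$ shows that
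$|K\backslash A^2|\ge|A^{-1}w|\ge n-4\sqrt n$. By (\ref{vert}) we obtain
$|A^3|\ge(n-4\sqrt n)^2$.
\end{proof}

We can also allow three different sets, with a hypothesis on the middle one
only. The following is immediate from Corollary \ref{triple}(i) and
(\ref{gap}).

\begin{co}\label{abc}
Let $A,B,C$ be finite subsets of a free product, where $B$ does not lie in a
coset of an elementary subgroup. Then $|ABC|\ge(1/6)|A||C|+|A|+|C|$. If the
free product is torsion free then $|ABC|\ge|A||C|+|A|+|C|$.
\end{co}

\section{Growth in other groups}

A group is fully residually free if every finite subset is mapped injectively
by some homomorphism to a free group. The finitely generated examples are the
limit groups, and they include the fundamental groups of closed orientable
surfaces. We transfer our bounds to these groups by the argument of
\cite[Section 3]{but}.

\begin{co}
If $A$ is a finite subset of a fully residually free group and
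$\langle A\rangle$ is not abelian then $|A^3|\ge|A|^2+|A|$, and
$|A^m|\ge|A|^{\lceil m/2\rceil}$ for all $m\ge1$.
\end{co}
\begin{proof}
Choose a homomorphism $\phi$ to a free group which is injective on $A$ and
does not kill some non trivial commutator of two elements of $A$. Then
$\phi(A)$ generates a non abelian free group, so Theorem \ref{tf} applies to
it. Moreover $|A^m|\ge|\phi(A)^m|$.
\end{proof}

If we ask only about generating sets then no tree or hyperbolic space is
needed at all. Repeated use of Corollary \ref{triple}(ii) gives the following.

\begin{co}
If $G$ is an infinite group with $\beta=\beta_1^{(2)}(G)$ then every finite
generating set $A$ of $G$ satisfies $|A^{2k+1}|\ge\beta^k|A|^{k+1}$ for all
$k\ge1$.
\end{co}

For instance a finitely presented group of deficiency at least 2 has
$\beta\ge1$, so all of its finite generating sets satisfy $|A^3|\ge|A|^2$. We
also get quadratic growth for the generating sets of some infinite torsion
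groups, as there are finitely generated residually finite $p$-groups with
$\beta>0$ by \cite{lo}.

\section{Sets with small triple product}

The exceptional set in Theorem \ref{main} occurs in the modular group
$PSL(2,\Z)=C_2*C_3$, so $11/24$ is optimal. We now check the other constants.

\begin{prop}\label{sharp}
There are non elementary sets $A$ of arbitrarily large size $n$\\
(i) in the free group of rank 2, with $|A^3|=n^2+6n-12$ and with
$|A^{2k+1}|=n^{k+1}+O_k(n^k)$ for all $k$;\\
(ii) in $C_2*\Z$, with $|A^3|=n^2/2+O(n)$;\\
(iii) in free products without involutions, with $|A^3|=n^2-n^{3/2}+O(n)$.
\end{prop}
\begin{proof}
(i) This is essentially the example in \cite{saf}. For a free basis $x,y$
take $A=\{1,x,\ldots,x^{n-2},y\}$. The numbers of elements of $A^3$ in which
$y$ occurs $0,1,2,3$ times are $3n-5$, $n^2-3$, $3n-5$ and 1. In $A^{2k+1}$
the products which alternate between powers of $x$ and the letter $y$,
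starting with the former, give $(n-1)^{k+1}$ elements. Every other product
has at most $k$ blocks of powers of $x$, so these give $O_k(n^k)$ elements.

(ii) Let $s$ and $y$ generate the two factors and put $s'=ysy^{-1}$. Let $P$
be the ball of radius $N$ in the infinite dihedral group
$\langle s,s'\rangle$, and let $A=P\cup\{y\}$, so that $n=2N+2$. Both
$P\langle s'\rangle$ and $\langle s\rangle P$ have size $n$. As $s'y=ys$, we
get $|PyP|\le n^2/2$, and the rest of $A^3$ has size $O(n)$. The matching
lower bound is Theorem \ref{main}.

(iii) Let $K$ be a group of odd order $k\ge3$ and take $A=K\cup KyK$ in
$K*\langle y\rangle$, with $y$ of infinite order. Then $n=k^2+k$ and
$|A^3|=k+k^2+k^3+k^4=n^2-k^3+k$.
\end{proof}

Both inequalities in Corollary \ref{abc} are attained too. In the free group
take $A=C=\{1,x,\ldots,x^{N-1}\}$ and $B=\{1,x,y\}$, for which
$|ABC|=N^2+2N$. In $C_3*C_2$ take $A$ and $C$ to be the two factors and
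$B=AC$.

Three questions that we have not settled are as follows.

\medskip\noindent
1. For non commuting subsets of size $n\ge3$ in a free group, the least value
of $|A^3|$ lies between $n^2+n$ and $n^2+6n-12$. Is it equal to the latter?

\medskip\noindent
2. What are the best constants for the higher powers $A^m$ in free products
with torsion, and for even powers in free groups?

\medskip\noindent
3. In a torsion free word hyperbolic group, do the non commuting subsets
satisfy $|A^3|\ge(1-o(1))|A|^2$ as $|A|\rightarrow\infty$? Our method does not
apply in general, because the first $L^2$-Betti number of such a group can be
zero.

\begin{thebibliography}{99}

\bibitem{bcct} J.\,Bennett, A.\,Carbery, M.\,Christ and T.\,Tao,
{\it The Brascamp--Lieb inequalities: finiteness, structure and extremals},
Geom. Funct. Anal. {\bf 17} (2008), 1343--1415.

\bibitem{but} J.\,O.\,Button,
{\it Explicit Helfgott type growth in free products and in limit groups},
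J. Algebra {\bf 389} (2013), 61--77; arXiv:1109.0244.

\bibitem{cs} R.\,Coulon and M.\,Steenbock,
{\it Product set growth in Burnside groups}, arXiv:2102.10885.

\bibitem{ds} T.\,Delzant and M.\,Steenbock,
{\it Product set growth in groups and hyperbolic geometry},
J. Topol. {\bf 13} (2020), 1183--1215; arXiv:1804.01867.

\bibitem{ham} Y.\,O.\,Hamidoune,
{\it An isoperimetric method in additive theory},
J. Algebra {\bf 179} (1996), 622--630.

\bibitem{hlf} H.\,A.\,Helfgott,
{\it Growth and generation in $SL_2(\Z/p\Z)$},
Ann. of Math. {\bf 167} (2008), 601--623.

\bibitem{ker} A.\,Kerr,
{\it Product set growth in virtual subgroups of mapping class groups},
arXiv:2103.12643.

\bibitem{lue} W.\,L\"uck,
{\it $L^2$-invariants: theory and applications to geometry and $K$-theory},
Springer, 2002.

\bibitem{lo} W.\,L\"uck and D.\,Osin,
{\it Approximating the first $L^2$-Betti number of residually finite groups},
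arXiv:1011.4739.

\bibitem{lp} R.\,Lyons and Y.\,Peres,
{\it Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem{lpv} R.\,Lyons, M.\,Pichot and S.\,Vassout,
{\it Uniform non-amenability, cost, and the first $\ell^2$-Betti number},
Groups Geom. Dyn. {\bf 2} (2008), 595--617; arXiv:0711.0393.

\bibitem{pt} J.\,Peterson and A.\,Thom,
{\it Group cocycles and the ring of affiliated operators},
Invent. Math. {\bf 185} (2011), 561--592; arXiv:0708.4327.

\bibitem{raz} A.\,A.\,Razborov,
{\it A product theorem in free groups},
Ann. of Math. {\bf 179} (2014), 405--429.

\bibitem{saf} S.\,R.\,Safin,
{\it Powers of sets in free groups},
Sb. Math. {\bf 202} (2011), 1661--1666.

\bibitem{ser} J.-P.\,Serre, {\it Trees}, Springer, 1980.

\bibitem{wy} R.\,Wan and W.\,Yang,
{\it Uniform exponential growth for groups with proper product actions on
hyperbolic spaces}, arXiv:2307.08400.

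\end{thebibliography}
\end{document}
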